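\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1.}}

\newcommand{\on}{\operatorname}
\newcommand{\IC}{\on{IC}}
\newcommand{\ic}{\on{ic}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Def}{\on{Def}}
\newcommand{\trdeg}{\on{trdeg}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
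\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tC}{\widetilde{\mathcal C}}

\begin{document}

\title{Intersection cohomology of arc spaces of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the IC-function of Bouthier--Ng\^o--Sakellaridis on the arc space of $\Sym^n\bA^d$ for $d\geq\max(2,n-2)$, and for every $d\geq 2$ when $n\leq 5$. Its value at an arc is a sum over the orders containing the coordinates of the arc, each weighted by the local intersection cohomology of its space of smoothings. For $n\leq 5$ we identify this weight with the number of resolvents in the sense of Bhargava.

For $n=11$ we exhibit an arc at which the IC-function involves Ramanujan's $\tau$-function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

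\subsection{Setting}
Let $k$ be a finite field with $q$ elements and of characteristic $p$. Put $O=k[[t]]$ and $F=k((t))$. Let $X$ be a variety over $k$ with smooth locus $X^\circ$, and let $\cL X$ be its scheme of arcs.

\subsubsection{}
An arc $x\in X(O)$ is \emph{non-degenerate} if its generic point lies in $X^\circ$. By the theorem of Grinberg--Kazhdan and Drinfeld \cite{GK}, \cite{Dr}, the formal neighborhood of such an arc decomposes as
\begin{equation}\label{eq:DGK}
\widehat{\cL X}_x\simeq \widehat Y_y\times \mathbb D^\infty .
\end{equation}
Here $Y$ is a scheme of finite type, $y\in Y(k)$, and $\mathbb D$ is the formal disc. We call $(Y,y)$ a \emph{model} at $x$.

Bouthier, Ng\^o and Sakellaridis \cite[\S 1]{BNS} showed that the number
\[
\ic(x):=\on{tr}(\on{Fr},\IC_{Y,y})
\]
is independent of the model, where $\IC_Y$ is normalized to be $\Ql$ in degree $0$ at smooth points. This is the \emph{IC-function}, or basic function, of $\cL X$.

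\subsubsection{}
We study the problem of computing this function for
\[
X=\Sym^n\bA^d=(\bA^d)^n/S_n,\qquad n,d\geq 2,\quad p>n .
\]
These assumptions are in force from now on. We obtain three results.
\begin{enumerate}
\item We express $\ic(x)$ through deformation spaces of curve singularities, provided that $d\geq n-2$ or $n\leq 5$.
\item For $n\leq 5$ we turn this expression into a count of rings with resolvents.
\item For $n=11$ we show that a cusp form contributes to $\ic(x)$.
\end{enumerate}
The range $n\geq 6$, $2\leq d<n-2$ is not settled here.

\subsection{Some background}

\subsubsection{}
The IC-function is of interest because of its role in integral representations of $L$-functions. It was determined for the affine closures of $G/U_P$ and $G/[P,P]$ by Braverman--Finkelberg--Gaitsgory--Mirkovi\'c \cite{BFGM}, for toric varieties and $L$-monoids in \cite{BNS}, and for a large class of affine spherical varieties by Sakellaridis--Wang \cite{SW}. All these varieties are spherical, and the answers are phrased in terms of a dual group.

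\subsubsection{}
Arcs on finite quotient singularities have been studied through motivic integration \cite{DL} and through their connected families \cite{KN}. Quotients by diagonal groups are toric, so their IC-functions are covered by \cite{BNS}. We know of no earlier computation of the IC-function for a quotient singularity with non-abelian local fundamental group.

\subsection{The main formula}

\subsubsection{}
The smooth locus of $X$ parameterizes sets of $n$ distinct points. A non-degenerate arc is therefore the same as an \'etale $F$-algebra $A$ of rank $n$ together with generators $x_1,\dots,x_d$ which are integral over $O$. They generate an order $O[x]$ inside the maximal order $O_A$.

Any order $R\subseteq A$ is a reduced curve singularity, possibly with several closed points. Let $B_R^{\sm}$ be the union of the smoothing components in the base of its semi-universal deformation. Define the \emph{weight} $w(R)$ to be the trace of Frobenius on the IC-stalk of $B_R^{\sm}$ at the closed point, and to be $0$ if $R$ is not smoothable. Details are in \S\ref{ss:weight}.

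\begin{thm}\label{t:main}
Suppose that $d\geq n-2$ or $n\leq 5$. For every non-degenerate arc $x$ of $\Sym^n\bA^d$,
\[
\ic(x)=\sum_{O[x]\subseteq R\subseteq O_A} w(R),
\]
where $R$ runs over orders.
\end{thm}

For example, let $n=d=2$ and $x=\{\pm(t^{a/2},t^{b/2})\}$ with $a\equiv b \bmod 2$. All weights equal $1$, and the sum is $\lfloor \min(a,b)/2\rfloor+1$. This is the value given by the toric formula of \cite{BNS}.

\subsection{Resolvents}

\subsubsection{}
Cubic rings correspond to binary cubic forms. Bhargava \cite{Bh1}, \cite{Bh2} found analogous parameterizations of quartic and quintic rings, in which each ring comes with an additional datum called a resolvent. Let $r(R)$ be the number of resolvents of $R$; see \S\ref{ss:param}.

\begin{thm}\label{t:res}
For every order $R$ of rank $n\in\{3,4,5\}$ we have $w(R)=r(R)$.
\end{thm}

A quartic order has $1+q+\dots+q^{c(R)}$ resolvents, where $c(R)$ is the largest $c$ such that $R=O+t^cR'$ for some order $R'$; see \cite{Bh1}, \cite{OD}. Thus:

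\begin{cor}
Let $d\geq 2$. For $n\leq 3$, $\ic(x)$ is the number of orders containing $O[x]$. For $n=4$ and $n=5$ respectively,
\[
\ic(x)=\sum_{R\supseteq O[x]}\bigl(1+q+\dots+q^{c(R)}\bigr),\qquad \ic(x)=\sum_{R\supseteq O[x]} r(R).
\]
\end{cor}

\subsection{Modular forms}

\subsubsection{}
In higher rank the answer is no longer combinatorial. Let $v_1,\dots,v_9$ be the standard basis of $\bA^9$, and put $v_{10}=0$ and $v_{11}=v_1+\dots+v_9$.

\begin{thm}\label{t:tau}
There is a polynomial $P$ with integer coefficients such that, for every prime $p\geq 13$, the arc $x=\{tv_1,\dots,tv_{11}\}$ of $\Sym^{11}\bA^9$ over $\mathbb F_p$ satisfies
\[
\ic(x)=P(p)-\tau(p).
\]
Moreover, the IC-stalk of a model at $x$ has non-zero cohomology in an odd degree.
\end{thm}

\subsection{Where does the formula come from?}

\subsubsection{}
We do not analyze the models directly. We build a complex whose traces are visibly the right-hand side of Theorem \ref{t:main}, by pushing forward from a moduli space of finite flat covers of $\bP^1$ with $d$ sections. We then recognize it as an intersection complex by bounding its cohomological degrees. The pattern is that of Kuznetsov's proof that Laumon's resolution is small \cite{Ku}, and the use of a global model for the arc space follows \cite{BNS}.

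\subsubsection{}
Our moduli space is singular, and we have no description of its strata. The degree estimate must therefore hold for an \emph{arbitrary} family of orders. We get it from the Mirkovi\'c--Vilonen bound for semi-infinite orbits, and this is the source of the inequality $d\geq n-2$.

\subsection{Organization of the paper}

Section \ref{S:not} fixes conventions. Section \ref{S:spaces} defines the weight and the moduli spaces. Section \ref{S:est} contains the main degree estimate. Section \ref{S:res} proves Theorem \ref{t:res} and the estimate needed for $(n,d)=(5,2)$. Section \ref{S:loc} compares the global model with the arc space and proves Theorem \ref{t:main}. Section \ref{S:tau} proves Theorem \ref{t:tau}. An elementary inequality is postponed to Appendix \ref{S:app}.

\section{Notation}\label{S:not}

\subsection{Intersection complexes}

\subsubsection{}\label{s:IC}
Fix a prime $\ell\neq p$. For a Deligne--Mumford stack $Y$ locally of finite type over $k$, we write $\IC_Y$ for the direct sum of the intersection complexes of the irreducible components of $Y_{\mathrm{red}}$, each placed generically in degree $0$. This is compatible with smooth pullback and with products.

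The degree $0$ part of a stalk is the permutation representation on the geometric branches. Hence Frobenius acts trivially on any stalk of total dimension one.

\subsubsection{}\label{s:crit}
Let $Z$ have pure dimension $m$. Let $K$ be a complex on $Z$ which equals $\Ql$ on a dense open subset, and such that $K[m]$ is Verdier self-dual up to a Tate twist. Then $K\simeq\IC_Z$ as soon as
\begin{equation}\label{eq:supp}
\dim\on{supp}\cH^i(K)<m-i\qquad\text{for all } i>0 .
\end{equation}
In particular, let $f:M\to Z$ be representable, proper and surjective, with $M$ smooth of pure dimension $m$. If the complement of the diagonal in $M\times_ZM$ has dimension $<m$, then $f_*\Ql\simeq\IC_Z$.

\subsubsection{}
A \emph{germ} is the spectrum of a complete noetherian local $k$-algebra with residue field $k$. Suppose that a germ $B$ receives a formally smooth map from $\widehat Y_y$, with $Y$ of finite type and $y\in Y(k)$. We then define the IC-stalk of $B$ to be $\IC_{Y,y}$. Two choices of $\widehat Y_y$ become isomorphic after multiplying by formal discs of finite dimension. So the definition is independent of the choice, by Artin approximation \cite[Cor.~2.6]{Ar}.

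\subsection{Dimensions and completions}

\subsubsection{}\label{s:trdeg}
The letter $\Omega$ denotes an algebraically closed extension of $k$. A Deligne--Mumford stack locally of finite type has dimension $\leq m$ if and only if, for all $\Omega$, each of its $\Omega$-points is defined over an algebraically closed subfield of transcendence degree $\leq m$ over $k$.

\subsubsection{}
We let $t$ be the coordinate on $\bP^1$. For a closed point $c$ we write $O_c$ for the completed local ring, $t_c$ for a uniformizer, and $F_c$ for the fraction field. For a coherent sheaf $\cA$, its completion at $c$ is $\cA_c$.

\section{The moduli spaces}\label{S:spaces}

\subsection{The weight of a curve singularity}\label{ss:weight}

\subsubsection{}
Let $R$ be a finite product of completed local rings of reduced curves over $k$. Its singularities are isolated, so its deformation functor $\Def(R)$ has a hull, which is a germ $B_R$. The relative singular locus of the semi-universal family is finite over $B_R$. Let $D_R\subseteq B_R$ be its image, and let $B_R^{\sm}$ be the reduced closure of $B_R\setminus D_R$.

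We define $w(R)$ as the trace of Frobenius on the IC-stalk of $B_R^{\sm}$. The next lemma shows that this stalk is defined in every case we meet. The weight is multiplicative under products of rings. It equals $1$ for regular rings and for plane curve singularities, since these are smoothable and $B_R$ is smooth.

\begin{lem}\label{l:versal}
Consider a flat proper family of reduced curves over a scheme $Y$ of finite type, and let $y\in Y(k)$. Let $R$ be the completion of the fiber over $y$ along a finite set containing its singular points. Suppose that $\widehat Y_y\to\Def(R)$ is formally smooth. If $Y^{\sm}$ is the closure of the locus of smooth fibers, then
\[
\on{tr}(\on{Fr},\IC_{Y^{\sm},y})=w(R).
\]
\end{lem}

\begin{proof}
The map to $\Def(R)$ lifts to a formally smooth map $\widehat Y_y\to B_R$, and the locus of singular fibers is the preimage of $D_R$. Both this map and $\widehat Y_y\to Y$ are regular morphisms. They therefore commute with taking the reduced closure of an open subset. So the completion of $Y^{\sm}$ at $y$ is formally smooth over $B_R^{\sm}$, or both are empty.
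\end{proof}

\subsection{Covers of the line}

\subsubsection{}
A \emph{cover} is a commutative $\cO_{\bP^1}$-algebra $\cA$ which is locally free of rank $n$ and generically \'etale. Covers form an algebraic stack $\cC$, locally of finite type; compare \cite{Deo}. An infinitesimal automorphism of a cover vanishes generically, hence everywhere. Thus $\cC$ is a Deligne--Mumford stack.

We have $\cC=\coprod_{b\geq 0}\cC_b$, where $b=-2\deg\cA$ is the degree of the discriminant. Let $\cC^\circ\subseteq\cC$ be the open substack on which $\Spec\cA$ is a smooth curve, and let $\cC^{\sm}$ be its closure. The Hurwitz stack $\cC_b^\circ$ is smooth of pure dimension $b$.

\begin{lem}\label{l:cover}
Let $R$ be an order of rank $n$. There is $\cA\in\cC(k)$ with $\cA_0\simeq R$ and with $\cA_c$ maximal for all $c\neq 0$. For any such $\cA$, the trace of Frobenius on the stalk of $\IC_{\cC^{\sm}}$ at $\cA$ is $w(R)$.
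\end{lem}

\begin{proof}
By Krasner's lemma, $R\otimes F$ is the completion of an \'etale $k(t)$-algebra. Take the integral closure of $\cO_{\bP^1}$ in this algebra and shrink it at $0$ to $R$. This gives $\cA$.

\'Etale algebras deform uniquely. Hence the deformation functor of the cover $\cA$ is the product, over the branch points $c$, of the deformation functors of the $O_c$-algebras $\cA_c$. Each factor is formally smooth over $\Def(\cA_c)$. Indeed, the residue field of $O_c$ lifts uniquely to a flat deformation of the ring $\cA_c$ over an Artin ring $\Lambda$, and any lift of $t_c$ then makes this deformation a finite free $\Lambda\otimes O_c$-algebra. For $c\neq 0$ the functor $\Def(\cA_c)$ is trivial. Now apply Lemma \ref{l:versal} on a smooth chart of $\cC$.
\end{proof}

\subsection{The global model}

\subsubsection{}
Fix $N\geq 0$. Let $X_N\to\bP^1$ be the relative $n$th symmetric power of the total space of $\cO(N)^{\oplus d}$. Its sections form an affine scheme of finite type. Let $\cX$ be the open subscheme of sections whose generic value consists of $n$ distinct points.

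Let $\cM$ be the moduli space of pairs $(\cA,\xi)$, where $\cA$ is a cover and $\xi\in H^0(\cA(N))^d$ generates the generic fiber of $\cA$ as an algebra. Such pairs have no automorphisms, so $\cM$ is an algebraic space. The tuple $\xi$ maps $\Spec\cA$ to the total space of $\cO(N)^{\oplus d}$. Taking the fiberwise zero-cycle, that is, the norm, defines
\[
\pi:\cM\to\cX .
\]

A field-valued point $u$ of $\cX$ determines the generic fiber of $\cA$ together with $\xi$. So the points of $\pi^{-1}(u)$ are the sheaves of orders in this algebra which contain the image of $\xi:\cO(-N)^{\oplus d}\to\cA$. The sheaf of maximal orders is always one of them.

\begin{prop}\label{p:proper}
The map $\pi$ is proper.
\end{prop}

\begin{proof}
Monomials in $\xi$ of degree less than $n$ span the generic fiber of $\cA$. Hence every line bundle summand of $\cA$ has degree $\geq -nN$. Since also $\deg\cA\leq 0$, only finitely many splitting types occur, and $\cM$ is of finite type.

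Let $T$ be the spectrum of a discrete valuation ring, let $u\in\cX(T)$, and suppose given a lift over the generic point of $T$. On the open subset of $\bP^1_T$ where $u$ consists of distinct points, there is exactly one pair $(\cA,\xi)$ with norm $u$. This subset meets the special fiber. So $(\cA,\xi)$ is determined outside finitely many closed points of the regular surface $\bP^1_T$. Vector bundles and maps between them extend uniquely across these points. This verifies the valuative criterion.
\end{proof}

\subsubsection{}\label{s:U}
Let $\cU\subseteq\cX$ be the set of $u$ such that $H^1(\cA(N-1))=0$ for all geometric points $(\cA,\xi)$ over $u$. Let $\cU^\circ\subseteq\cU$ be the set where, in addition, all these $\cA$ lie in $\cC^\circ$. Both sets are open by Proposition \ref{p:proper}.

Over $\cC_b$, the map $\pi^{-1}(\cU)\to\cC$ is smooth of relative dimension
\[
h_b=d\bigl(n(N+1)-b/2\bigr).
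\]
Let $\cM^{\sm}=\coprod_b\cM^{\sm}_b$ be the preimage of $\cC^{\sm}$ in $\pi^{-1}(\cU)$. Then $\cM_b^{\sm}$ has pure dimension $b+h_b$, and $\IC_{\cM^{\sm}}$ is the pullback of $\IC_{\cC^{\sm}}$. Put $Z_b=\pi(\cM_b^{\sm})$.

\begin{lem}\label{l:generic}
The map $\pi$ is a universal homeomorphism over $\cU^\circ$, and $\pi^{-1}(\cU^\circ)$ is dense in $\cM^{\sm}$. Moreover,
\[
\IC_{\cU}=\bigoplus_b\IC_{Z_b}.
\]
\end{lem}

\begin{proof}
A geometric fiber over $\cU^\circ$ consists of the sheaf of maximal orders alone. As $\pi$ is proper, the first assertion follows.

The preimage of $\cC^\circ$ is dense in $\cM^{\sm}$, by smoothness. Let $\cA\in\cC^\circ(\Omega)$ be in its image. Each fiber of $\cA$ is a product of algebras $\Omega[z]/z^e$. A $d$-tuple fails to generate such a fiber only if it fails to separate two points or a tangent vector, which is a condition of codimension $d\geq 2$. The bundle $\cA(N)$ is globally generated, so a general $\xi$ generates every fiber. Then $\cA$ is the only sheaf of orders containing $\xi$, and $\pi(\cA,\xi)\in\cU^\circ$. This proves the density.

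Since $\cM^{\sm}\to\cU$ is surjective, $\cU^\circ$ is dense in $\cU$. It is the disjoint union of open and closed subsets indexed by $b$, and their closures are the $Z_b$.
\end{proof}

\section{The degree estimate}\label{S:est}

In this section we prove the global form of Theorem \ref{t:main} for $d\geq n-2$.

\subsection{Pairs of lattices}

\subsubsection{}
The following lemma is a dimension-theoretic relative of the exactness of convolution with spherical perverse sheaves \cite{Ga}.

\begin{lem}\label{l:lattice}
Let $L,L'$ be $\Omega$-points of the affine Grassmannian of $GL_r$. Suppose that $L$ is rational over a subfield $\Omega_1$, and $L'$ over a subfield $\Omega_2$. Then
\[
\trdeg \Omega_1(L')/\Omega_1+\trdeg\Omega_2(L)/\Omega_2\leq (r-1)\cdot\on{length}\frac{L+L'}{L\cap L'} .
\]
\end{lem}

\begin{proof}
Let $S^\mu$ be the orbit of $t^\mu$ under the loop group of upper unitriangular matrices. Suppose that $L\in S^\mu$ and $L'\in S^{\mu'}$, and let $\lambda$ be the relative position of $L'$ with respect to $L$.

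The lattices in $S^{\mu'}$ which are in position $\lambda$ with respect to $L$ form an $\Omega_1$-variety containing $L'$. Translation identifies it with $S^{\mu'-\mu}\cap\on{Gr}^\lambda$. Its dimension is $\langle\rho,\lambda+\mu'-\mu\rangle$ by \cite[Thm.~3.2]{MV}; see \cite{NP} for positive characteristic. This bounds the first term. By symmetry, the second is at most $\langle\rho,\lambda+\mu-\mu'\rangle$. The sum of the two bounds is
\[
\langle 2\rho,\lambda\rangle=\sum_{i<j}|\lambda_i-\lambda_j|\leq (r-1)\sum_i|\lambda_i|,
\]
and $\sum_i|\lambda_i|$ is the length in the statement.
\end{proof}

\subsection{Pairs of covers}

\subsubsection{}
For a locally closed substack $S\subseteq\cC_b$, let $\cM_S$ be its preimage in $\pi^{-1}(\cU)$.

\begin{prop}\label{p:pairs}
If $d\geq n-2$, then $\dim(\cM_S\times_{\cU}\cM_S)\leq\dim S+h_b$.
\end{prop}

\begin{proof}
\Step{1} An $\Omega$-point of the fiber product consists of two sheaves of orders $\cA,\cA'$ in one generic algebra, together with a tuple $\xi$ lying in both. They have the same degree, so $\cA\cap\cA'$ has the same colength $e$ in each.

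The pair $(\cA\cap\cA',\xi)$ is again a point of $\pi^{-1}(\cU)$. Therefore $H^1((\cA\cap\cA')(N))=0$, and
\begin{equation}\label{eq:sections}
\dim H^0((\cA\cap\cA')(N))^d=h_b-de .
\end{equation}
By \S\ref{s:trdeg}, it is enough to show that $(\cA,\cA')$, with the identification of generic fibers, is defined over a field of transcendence degree $\leq\dim S+de$.

\Step{2} Descend $\cA$ and $\cA'$ to algebraically closed subfields $\Omega_1$ and $\Omega_2$, each of transcendence degree $\leq\dim S$. Let $c\in\bP^1(\Omega)$ be one of the finitely many points where $\cA_c\neq\cA'_c$, and put
\[
\epsilon_c=\on{length}\,(\cA_c+\cA'_c)/(\cA_c\cap\cA'_c).
\]
Then $\sum_c\epsilon_c=2e$. Let $\theta_c$ be the transcendence degree over $\Omega_1$ needed to define $c$ and the lattice $\cA'_c\subseteq\cA_c\otimes F_c$. Define $\theta'_c$ over $\Omega_2$ in the same way, with $\cA$ and $\cA'$ exchanged. We claim that
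\begin{equation}\label{eq:cost}
\theta_c+\theta'_c\leq d\,\epsilon_c .
\end{equation}
Granting this, one of $\sum_c\theta_c$ and $\sum_c\theta'_c$ is at most $de$, and we are done.

\Step{3} Suppose that neither cover is \'etale at $c$. Then $c$ is a zero of both discriminants, so it is rational over both $\Omega_1$ and $\Omega_2$. Take $t_c=t-c$, or $t_c=1/t$ if $c=\infty$.

As $p>n$, there is an isomorphism $\cA_c\otimes F_c\simeq\prod_j\Omega((t_c^{1/m_j}))$ of $F_c$-algebras. Such isomorphisms exist over $\Omega_1$ and over $\Omega_2$, and all automorphisms of the target are defined over $\bar k$. So any one of them is compatible with both descents.

Thus $\cA_c/O_c$ and $\cA'_c/O_c$ become points of the affine Grassmannian of $GL_{n-1}$, rational over $\Omega_1$ and $\Omega_2$ respectively. They determine $\cA_c$ and $\cA'_c$. Lemma \ref{l:lattice} gives $\theta_c+\theta'_c\leq(n-2)\epsilon_c$.

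\Step{4} Otherwise we may assume that $\cA$ is \'etale at $c$. Then $\cA'_c$ is a proper suborder of $\cA_c\simeq O_c^n$, of colength $\epsilon_c$. The point $c$ is $\Omega_2$-rational and $\cA_c$ is the normalization of $\cA'_c$, so $\theta'_c=0$.

By Nakayama's lemma, the image of $\cA'_c$ in $\Omega^n$ is a proper subalgebra. So $\cA'_c$ lies, with colength $\epsilon_c-1$, in one of the finitely many orders $\{a: a_i\equiv a_j \bmod t_c\}$. The sublattices of colength $m$ in a lattice of rank $n-1$ form a variety of dimension $(n-2)m$. Allowing one more parameter for $c$, we find
\[
\theta_c\leq 1+(n-2)(\epsilon_c-1)\leq d\,\epsilon_c .
\]
This proves \eqref{eq:cost}.
\end{proof}

\subsection{Identification of the pushforward}

\subsubsection{}
We can now bound the degrees of $\pi_*\IC_{\cM^{\sm}}$.

\begin{thm}\label{t:global}
If $d\geq n-2$, then $\pi_*\IC_{\cM^{\sm}}\simeq\IC_{\cU}$.
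\end{thm}

\begin{proof}
Fix $b$, and put $m=b+h_b$ and $K=\pi_*\IC_{\cM_b^{\sm}}$. By Lemma \ref{l:generic} we must show that $K\simeq\IC_{Z_b}$, and we know that $K$ is constant on a dense open subset of $Z_b$. By properness, $K[m]$ is self-dual up to a twist. It remains to check \eqref{eq:supp}.

Choose a stratification of $\cC_b^{\sm}\setminus\cC_b^\circ$ by irreducible strata on which the cohomology sheaves of $\IC_{\cC^{\sm}}$ are lisse. Only an open substack of finite type matters, so finitely many strata suffice.

The preimage of $\cC_b^\circ$ meets each geometric fiber of $\pi$ in at most one point. It contributes only to $\cH^0(K)$.

Let $S$ be another stratum, of codimension $s$. On $\cM_S$ the intersection complex lies in degrees $\leq s-1$. Consider the set of $u$ over which $\cM_S$ has a fiber of dimension $f$. By Proposition \ref{p:pairs}, this set has dimension $\leq m-s-2f$. At such $u$, the stratum contributes to $\cH^i(K)$ only if $i\leq s-1+2f$. Hence its contribution to $\cH^i(K)$ is supported in dimension $\leq m-i-1$.
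\end{proof}

\section{Resolvents}\label{S:res}

Throughout this section $n\in\{3,4,5\}$.

\subsection{The parameterizations}\label{ss:param}

\subsubsection{}
Let $V$ be a vector space of dimension $n-1$. We define a connected reductive group $G$ and a representation $W$ as follows:
\[
\begin{array}{c|c|l|l}
n&\dim V'&G&W\\ \hline
3&0&GL(V)&\Sym^3V\otimes(\det V)^{-1}\\
4&2&\{(g,g'):\det g=\det g'\}&\Sym^2V\otimes V'^*\\
5&5&\{(g,g'):(\det g)^2=\det g'\}&\Lambda^2V'\otimes V\otimes(\det V)^{-1}
\end{array}
\]
Here $(g,g')\in GL(V)\times GL(V')$. In each case $\dim W=\dim G$ and $\det W\simeq(\det V)^2$.

We use the parameterizations in the following form. The multiplication tables are due to Delone--Faddeev and Bhargava \cite{Bh1}, \cite{Bh2}. For general bases see \cite{CE}, \cite{Ca}, \cite{Wo} and \cite[\S 3]{LVW}.

\begin{thm}\label{t:param}
The bundle $\cO_W\otimes(k\oplus V^*)$ has a $G$-equivariant structure of commutative algebra with unit $1\in k$. The resulting map from $[W/G]$ to the stack of algebras of rank $n$ identifies an open substack of $[W/G]$ with the stack of Gorenstein algebras.
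\end{thm}

A \emph{resolvent} of an order $R$ is a lift of $R$ to an $O$-point of $[W/G]$. We let $r(R)$ be the number of isomorphism classes of such lifts.

\subsubsection{}\label{s:disc}
The \'etale algebras in Theorem \ref{t:param} give an open orbit $W^\circ\simeq G/S_n$. It is affine, so its complement is a divisor. This divisor is irreducible, because the character group of $G$ has rank one. The discriminant vanishes to first order at the Gorenstein algebra $k[z]/z^2\times k^{n-2}$. It is therefore a reduced equation of $W\setminus W^\circ$.

In particular, an \'etale algebra over any base has a unique lift to $[W/G]$, up to unique isomorphism.

\subsection{The stack of resolvents}

\subsubsection{}
Let $\tC$ be the stack of pairs $(P,v)$, where $P$ is a $G$-bundle on $\bP^1$ and $v\in H^0(W_P)$ lies generically in $W^\circ$. Theorem \ref{t:param} gives a map
\[
\sigma:\tC\to\cC .
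\]
On $\tC_b=\sigma^{-1}(\cC_b)$ we have $\deg W_P=b$.

\begin{lem}\label{l:sigma}
The map $\sigma$ is representable and proper.
\end{lem}

\begin{proof}
The pair $(P,v)$ is determined by $\cA$ over the \'etale locus of $\cA$. This gives representability. It also gives the valuative criterion, by the argument of Proposition \ref{p:proper}.

It remains to bound $P$ in terms of $\cA$. We have $V_P^*=\cA/\cO$. On $[W^\circ/G]\simeq BS_n$, the bundle attached to $V'\oplus V'^*$ is a quotient of a sum of tensor powers of the universal algebra. Multiplying by a power of the discriminant extends this quotient map to $[W/G]$. We obtain generically surjective maps
\[
\bigoplus_j\cA^{\otimes m_j}\otimes(\det\cA)^{2a}\to V'_P\oplus V'^*_P,
\]
with $m_j$ and $a$ independent of $(P,v)$. They bound the splitting type of $V'_P$.
\end{proof}

\subsubsection{}
For a dominant coweight $\lambda$ of $G$, put
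\[
\delta(\lambda)=\tfrac12\sum_{\chi}|\langle\chi,\lambda\rangle|-\langle2\rho,\lambda\rangle,\qquad
\epsilon(\lambda)=\sum_{\eta}|\langle\eta,\lambda\rangle| ,
\]
where $\chi$ runs over the weights of $W$ and $\eta$ over those of $V$, with multiplicities. The function $\delta$ is the one in the monopole formula; compare \cite{BFN}. The following lemma is proved in Appendix \ref{S:app}.

\begin{lem}\label{l:ineq}
Let $\lambda\neq 0$.
\begin{enumerate}
\item If $\epsilon(\lambda)=0$, then $\delta(\lambda)\geq 2$.
\item If $n=5$, then $\delta(\lambda)+\epsilon(\lambda)>1$.
\end{enumerate}
\end{lem}

\subsubsection{}
Fix $s\geq0$ and non-zero dominant coweights $\lambda_1,\dots,\lambda_s$. Let $\mathrm{Hk}$ be the stack classifying distinct points $c_1,\dots,c_s$ and $G$-bundles $P,P'$, identified away from the $c_i$ and in relative position $\lambda_i$ at $c_i$. We require $\deg W_P=\deg W_{P'}=b$.

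The intersection $W''=W_P\cap W_{P'}$ is a vector bundle on $\bP^1\times\mathrm{Hk}$. Let $\cP\to\mathrm{Hk}$ classify sections $v$ of $W''$ which lie generically in $W^\circ$. Thus $\cP$ is a Deligne--Mumford stack of pairs of points of $\tC_b$, identified away from the $c_i$. For $s=0$ it is $\tC_b$.

\begin{prop}\label{p:hecke}
The stack $\cP$ is smooth of pure dimension $b+\sum_i(1-\delta(\lambda_i))$, or empty.
\end{prop}

\begin{proof}
The stack $\mathrm{Hk}$ is smooth of dimension $-\dim G+s+\sum_i\langle2\rho,\lambda_i\rangle$. Locally on it, represent $R\Gamma(\bP^1,W'')$ by a complex of vector bundles $E^0\to E^1$. Then $\cP$ is open in the zero locus of a section of $E^1$ on the total space of $E^0$. This section is transverse at $v$ if the obstruction map from first-order deformations in $\mathrm{Hk}$ to $H^1(W'')$ is surjective.

Choose a point $c$ different from the $c_i$. Regluing both $P$ and $P'$ to first order by $\gamma\in\mathfrak g\otimes F_c$ has as obstruction the class of $\gamma v\in W\otimes F_c$, up to sign. We have $(\mathfrak g\otimes F_c)v=W\otimes F_c$, since $v$ is generically in $G/S_n$. Also $W\otimes F_c\to H^1(W'')$ is surjective, since $\bP^1\setminus c$ is affine.

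So $\cP$ is smooth of dimension $\dim\mathrm{Hk}+\dim W+\deg W''$. Averaging the colengths of $W''$ in $W_P$ and in $W_{P'}$ gives
\[
\deg W''=b-\tfrac12\sum_i\sum_\chi|\langle\chi,\lambda_i\rangle| .
\]
The formula follows.
\end{proof}

\subsection{Smallness}

\subsubsection{}
We first treat the map $\sigma$.

\begin{thm}\label{t:small}
We have $\sigma_*\Ql\simeq\IC_{\cC^{\sm}}$.
\end{thm}

\begin{proof}
\Step{1} We show that the image of $\sigma$ is $\cC^{\sm}$. A smooth cover has Gorenstein fibers, so it lifts by Theorem \ref{t:param}. The image is closed, hence it contains $\cC^{\sm}$.

Conversely, fix a geometric point $c$ of $\bP^1$. Restriction to the first-order neighborhood of $c$ is a smooth map from $\tC$ to the stack of $1$-jets of $[W/G]$. This follows from the regluing argument in Proposition \ref{p:hecke}, with $W_P(-2c)$ in place of $W''$. The discriminant is reduced by \S\ref{s:disc}, so the $1$-jets on which it vanishes have codimension $\geq2$. Letting $c$ vary, we see that the discriminant of $\cA$ has only simple zeros on a dense open substack of $\tC$. Such covers are smooth.

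\Step{2} A geometric point of $\tC_b\times_{\cC}\tC_b$ off the diagonal is a pair of distinct lifts of one cover. They agree over the \'etale locus, so they define a point of some $\cP$ with $s\geq1$. Since $V_P=V_{P'}$, all $\epsilon(\lambda_i)$ vanish. By Proposition \ref{p:hecke} and Lemma \ref{l:ineq}(1), this point is defined over a field of transcendence degree $<b$. As $\tC_b$ is smooth of pure dimension $b$, we conclude by \S\ref{s:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
By gluing, the lifts of $\cA\in\cC(k)$ to $\tC(k)$ are the collections of resolvents of the orders $\cA_c$. So Theorem \ref{t:small} and the trace formula give
\[
\on{tr}(\on{Fr},\IC_{\cC^{\sm},\cA})=\prod_c r(\cA_c).
\]
Take $\cA$ as in Lemma \ref{l:cover}. For its normalization the left side is $1$, which shows that $r(\cA_c)=1$ for all $c\neq0$. For $\cA$ itself the identity now reads $w(R)=r(R)$.
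\end{proof}

\subsubsection{}
The only case of Theorem \ref{t:main} with $d<n-2$ is handled by the same count.

\begin{prop}\label{p:52}
If $(n,d)=(5,2)$, then $\pi_*\IC_{\cM^{\sm}}\simeq\IC_\cU$.
\end{prop}

\begin{proof}
The space $M=\pi^{-1}(\cU)\times_\cC\tC_b$ is smooth of pure dimension $b+h_b$. By Theorem \ref{t:small}, its constant sheaf pushes forward to $\IC_{\cM_b^{\sm}}$. So it suffices to verify the hypothesis of \S\ref{s:crit} for $M\to Z_b$.

A point of $M\times_{Z_b}M$ off the diagonal consists of a point of some $\cP$ with $s\geq1$, and a tuple $\xi$ lying in both covers. The colength $e$ in \eqref{eq:sections} satisfies $2e=\sum_i\epsilon(\lambda_i)$. Hence the point is defined over a field of transcendence degree at most
\[
b+h_b+\sum_i\bigl(1-\delta(\lambda_i)-\epsilon(\lambda_i)\bigr).
\]
This is less than $b+h_b$ by Lemma \ref{l:ineq}(2).
\end{proof}

\section{From the global model to the arc space}\label{S:loc}

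In this section we realize the singularity of $\cL X$ at a given arc inside $\cU$. A global section will usually meet the singular locus at further points of $\bP^1$, and we must show that these do not contribute.

\subsection{Finite determinacy}

\subsubsection{}\label{s:M}
The tangent space to $\cL X$ at $x$ is the $O$-module $T_x=\on{Hom}(x^*\Omega^1_X,O)$. Fix a model $(Y,y)$ and the projection $\widehat{\cL X}_x\to\widehat Y_y$ given by \eqref{eq:DGK}. Its differential is given by finitely many cotangent vectors at $x$, each of which involves finitely many jet coordinates. So the differential kills $t^MT_x$ for some $M$.

\begin{lem}\label{l:det}
Let $x'$ be the arc given by the same algebra $A$ and by elements $x'_i\in x_i+tO[x]$. Then $O[x']=O[x]$. There is an automorphism of $\cL X$ taking $x$ to $x'$ whose differential $T_x\to T_{x'}$ is $O$-linear. In particular, the same $(Y,y)$ and $M$ serve for $x'$.
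\end{lem}

\begin{proof}
The first assertion is Nakayama's lemma. Write $x'=x+tf(x)$ with $f\in O[z_1,\dots,z_d]^d$. For each $m$, the map $z\mapsto z+tf(z)$ is an automorphism of $\bA^d$ over $O/t^m$. It induces compatible automorphisms of the $O/t^m$-schemes $X\otimes O/t^m$. Their action on sections is the required automorphism.
\end{proof}

\subsection{Globalizing an arc}

\subsubsection{}
An arc over $O_c$ is an arc over the residue field $k_c$. For a model of such an arc, we write $(Y_c,y_c)$ for its Weil restriction to $k$.

\begin{prop}\label{p:loc}
Let $x$ be a non-degenerate arc with model $(Y_0,y_0)$. There exist $N$, a point $(\cA,\xi)\in\cM(k)$ with image $u\in\cU$, and a finite set $\Sigma\ni0$ of closed points, with the following properties.
\begin{enumerate}
\item The tuple $\xi$ generates $\cA$, we have $\cA_0=O[x]$, and $\cA_c$ is maximal for $c\neq0$.
\item We have $\IC_{\cU,u}\simeq\bigotimes_{c\in\Sigma}\IC_{Y_c,y_c}$. For $c\neq0$, the pair $(Y_c,y_c)$ comes from a model of an arc whose coordinates generate a maximal order.
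\end{enumerate}
\end{prop}

\begin{proof}
\Step{1} Take $\cA$ from Lemma \ref{l:cover} for $R=O[x]$. Choose $\xi_1\in H^0(\bA^1,\cA)$ congruent to $x_1$ modulo $t\cA_0$ and generating the generic fiber. This is possible because the sections satisfying the congruence are Zariski dense in the generic fiber. Let $\Sigma$ consist of $0$, $\infty$ and the zeros of the discriminant of $\xi_1$.

For $c\in\Sigma\setminus0$, the maximal order $\cA_c$ has a single generator $z_c$. Indeed, each of its local factors has one, and since $q>n$ we can translate these by constants so that their residual minimal polynomials are distinct. Define arcs
\[
x^{(0)}=x,\qquad x^{(\infty)}=(0,z_\infty,0,\dots,0),\qquad x^{(c)}=(\xi_1,z_c,0,\dots,0)\quad(c\neq0,\infty).
\]
Fix models for the new arcs, and an integer $M$ as in \S\ref{s:M} which works for all $c\in\Sigma$.

Now take $N$ large, and trivialize $\cO(N)$ in the standard way on $\bA^1$ and at $\infty$. Then $\xi_1$ is a section of $\cA(N)$ vanishing at $\infty$. We can choose $\xi_2,\dots,\xi_d$ so that $\xi\equiv x^{(c)}\bmod t_c\cA_c$ for every $c\in\Sigma$. The tuple $\xi$ then generates $\cA$. We may also assume that
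\begin{equation}\label{eq:van}
H^1(\cA(N-1))=0,\qquad H^1(\cA(N)(-M\Sigma))=0 .
\end{equation}
Every sheaf of orders containing $\xi$ contains $\cA$ with torsion quotient. So $u=\pi(\cA,\xi)$ lies in $\cU$.

\Step{2} By Lemma \ref{l:det}, restriction to the discs at $\Sigma$ followed by projection to the models gives a map
\[
\widehat{\cX}_u\to\prod_{c\in\Sigma}\widehat{Y}_{c,y_c}.
\]
Property (2) will follow once we show that this map is formally smooth.

Put $\cT=\mathcal Hom(u^*\Omega^1_{X_N/\bP^1},\cO)$. Differentiating the norm with respect to $\xi$ gives a map $\cA(N)^{\oplus d}\to\cT$, which is an isomorphism outside $\Sigma$. Hence \eqref{eq:van} implies $H^1(\cT(-M\Sigma))=0$.

Let $\Lambda'\to\Lambda$ be a surjection of local Artin $k$-algebras with residue field $k$ and one-dimensional kernel. Suppose given a deformation of $u$ over $\Lambda$, and lifts to $\Lambda'$ of its images in the $Y_c$. By \eqref{eq:DGK}, we can lift the deformation on each disc compatibly with the given lift in $Y_c$. We can also lift it on the affine curve $\bP^1\setminus\Sigma$, where $u$ takes values in the smooth locus.

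On the punctured discs these lifts differ by an element of $\bigoplus_c\cT_c\otimes F_c$. The vanishing of $H^1(\cT(-M\Sigma))$ says that
\[
\bigoplus_c\cT_c\otimes F_c=H^0(\bP^1\setminus\Sigma,\cT)+\bigoplus_c t_c^M\cT_c .
\]
So we can alter the lifts until they agree, without changing their images in the $Y_c$. They then glue to a section of $X_N$ over $\Lambda'$, as required.
\end{proof}

\subsubsection{}
We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:loc}. Suppose first that $O[x]$ is maximal. Then $u\in\cU^\circ$, which is universally homeomorphic to a smooth space. So $\IC_{\cU,u}$ is one-dimensional, and hence so is its tensor factor $\IC_{Y_0,y_0}$. This holds over any finite field of characteristic $p$ and for any model.

Now let $x$ be arbitrary. By the previous paragraph and \S\ref{s:IC}, the factors $\IC_{Y_c,y_c}$ with $c\neq0$ are one-dimensional with trivial Frobenius action. Therefore
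\[
\ic(x)=\on{tr}(\on{Fr},\IC_{\cU,u}).
\]
By Theorem \ref{t:global} or Proposition \ref{p:52}, and the trace formula, this is the sum of the traces of $\IC_{\cC^{\sm}}$ over the $k$-points of $\pi^{-1}(u)$. These points are the sheaves of orders containing $\cA$. They correspond to the orders $R\supseteq O[x]$, and by Lemma \ref{l:cover} the term attached to $R$ is $w(R)$.
\end{proof}

\section{The Ramanujan function}\label{S:tau}

In this section $p\geq13$, and we let $k$ run over all fields $\mathbb F_q$ with $q=p^s$. A function of $q$ is called \emph{polynomial} if it is given by an element of $\bZ[q]$ independent of $p$. Put $\tau_q=\alpha^s+\bar\alpha^s$, where $\alpha,\bar\alpha$ are the roots of $z^2-\tau(p)z+p^{11}$.

\subsection{Two families of singularities}

\subsubsection{}
The \emph{rational $j$-fold point} is the ring $k+tO^j$, the union of the coordinate axes in $\bA^j$. The \emph{elliptic $j$-fold point} is its subring on which the coefficients of $t$ sum to zero. Let $a_j$ and $e_j$ be their weights. The singularities are plane in the first few cases, so $a_1=a_2=e_1=e_2=e_3=1$.

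\subsubsection{}\label{s:cones}
Following the method of Pinkham \cite{Pi}, one can realize their deformation spaces as cones over moduli of pointed curves. We use the following two results. In both, the curves are reduced, connected and projective. They carry $j\geq3$ distinct smooth marked points, with at least one on every component.

\begin{enumerate}
\item (Polishchuk \cite[\S5]{Po}.) Curves of arithmetic genus $0$, with a non-zero tangent vector at each marked point, form an affine scheme $U_{0,j}$ of finite type. Rescaling the tangent vectors contracts it to the union of $j$ lines through a rational $j$-fold point. All singularities of these curves are rational $i$-fold points.

\item (Lekili--Polishchuk \cite[\S1]{LP}, with the classification of \cite{Sm}.) Consider curves of arithmetic genus $1$ with $h^0(\cO(y))=1$ for each marked point $y$, equipped with a non-zero section $\omega$ of the dualizing sheaf. They form an affine scheme $U_{1,j}$ of finite type. Rescaling $\omega$ contracts it to the union of $j$ lines through an elliptic $j$-fold point. The curves which occur are the smooth ones, the nodal cycles of rational curves, and the unions of $i\leq j$ rational curves through an elliptic $i$-fold point.
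\end{enumerate}

The defining conditions are open, and the extra data deform without obstruction. Moreover, the deformations of a reduced projective curve are formally smooth over those of its singularities. So Lemma \ref{l:versal} applies at every point of $U_{g,j}$. The closures $U_{0,j}^{\sm}$ and $U_{1,j}^{\sm}$ of the loci of smooth curves have pure dimensions $2j-3$ and $j+1$.

\subsection{The computation}

\subsubsection{}
A function of the form $s\mapsto\sum_\beta n_\beta\beta^s$ determines the integers $n_\beta$. When the $\beta$ are Weil numbers, we may thus speak of its part of weight $<m$. The next argument is that of Kazhdan and Lusztig \cite{KL}.

\begin{lem}\label{l:cone}
Let $Z$ be an affine $\mathbb F_p$-scheme of finite type and pure dimension $m>0$, contracted by $\bG_m$ to a point $z$. The trace of Frobenius on $\IC_{Z,z}$ is minus the part of weight $<m$ of
\[
\sum_{y\in Z(\mathbb F_q),\ y\neq z}\on{tr}(\on{Fr},\IC_{Z,y}).
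\]
\end{lem}

\begin{proof}
By contraction, $R\Gamma(Z_{\overline{\mathbb F}_p},\IC_Z)\simeq\IC_{Z,z}$. This stalk lies in degrees $<m$, so it has weights $<m$. By duality, the compactly supported cohomology has weights $>m$. The displayed sum is the trace on the latter minus the trace on the former.
\end{proof}

\begin{prop}\label{p:weights}
The functions $a_j$ for $j\leq 11$ and $e_j$ for $j\leq10$ are polynomial. So is $e_{11}+\tau_q$.
\end{prop}

\begin{proof}
We use induction on $j$ and apply Lemma \ref{l:cone} to $U_{g,j}^{\sm}$.

\Step{1} Stratify $U_{0,j}$ by the incidence tree of components and singular points. Every component is marked, so all components and singular points of an $\mathbb F_q$-point are rational. Each stratum is a product of tori and of torus bundles over spaces $M_{0,i}$, and so it has polynomial point count. Away from the vertex, the weight of a curve is a product of $a_i$ with $i<j$. Hence $a_j$ is polynomial.

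\Step{2} The nodal singular curves in $U_{1,j}$ have weight $1$. They form a $\bG_m$-torsor over a union of boundary strata of $\overline M_{1,j}$, each a finite quotient of a product of spaces $M_{0,i}$. Their number is polynomial.

A curve with an elliptic $i$-fold point consists of $i$ affine lines, each with $\omega=dz$, joined at infinity in the way dictated by $\omega$. Suppose that the markings are divided among the lines in blocks of sizes $j_1,\dots,j_i$. Each line then carries a configuration of points up to translation. So there are
\[
\prod_{l=1}^i(q-1)(q-2)\cdots(q-j_l+1)
\]
such curves, each of weight $e_i$. Away from the vertex $i<j$. For $j\leq11$, these contributions are therefore polynomial by induction.

\Step{3} The number of smooth curves in $U_{1,j}(\mathbb F_q)$ is
\[
(q-1)\sum_E\frac{1}{|\on{Aut}E|}\prod_{l=1}^{j-1}(q+1-t_E-l),
\]
where $E$ runs over elliptic curves and $t_E$ is the trace of Frobenius on $H^1(E)$. The product is a $\bZ[q]$-linear combination of the traces on $\Sym^iH^1(E)$ for $i\leq j-1$. For $j=11$, the coefficient of the term $i=10$ is $1$.

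By the Eichler--Shimura theory of \cite{De}, the weighted sum over $E$ of the trace on $\Sym^iH^1(E)$ is $q$ for $i=0$, zero for odd $i$, $-1$ for $i=2,4,6,8$, and $-1-\tau_q$ for $i=10$.

Thus the sum in Lemma \ref{l:cone} is polynomial for $j\leq10$. For $j=11$ it is a polynomial plus $\tau_q-q\tau_q$. In that case $m=12$, while $\tau_q$ has weight $11$ and $q\tau_q$ has weight $13$. The proposition follows.
\end{proof}

\subsubsection{}
It remains to list the orders containing $O[x]$.

\begin{proof}[Proof of Theorem \ref{t:tau}]
The affine-linear functions on $\{v_1,\dots,v_{11}\}$ form the hyperplane $H\subseteq k^{11}$ with equation
\[
f_1+\dots+f_9-8f_{10}-f_{11}=0 .
\]
All of its coefficients are non-zero. It follows that products of two elements of $H$ span $k^{11}$, and so
\[
O[x]=k+tH+t^2O^{11}.
\]
After rescaling the parameter on each branch, this is the elliptic $11$-fold point.

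Let $R$ be a strictly larger order. We claim that $R\supseteq tO^{11}$. This is clear if $R\subseteq k+tO^{11}$. Otherwise $R$ contains an idempotent $\iota\neq0,1$, and the claim follows from $\iota H+(1-\iota)H=k^{11}$. Such orders therefore correspond to subalgebras of $k^{11}$, that is, to set partitions $\Pi$ of $\{1,\dots,11\}$. The order attached to $\Pi$ is a product of rational points, one for each block.

Since $d=9=n-2$, Theorem \ref{t:main} gives
\[
\ic(x)=e_{11}+\sum_{\Pi}\prod_{J\in\Pi}a_{|J|}.
\]
By Proposition \ref{p:weights}, this equals $P(q)-\tau_q$ for a polynomial $P$. Taking $q=p$ gives the formula. The eigenvalue $\alpha$ occurs with coefficient $-1$, so it occurs in the stalk in an odd degree.
\end{proof}

\appendix

\section{An inequality for weights}\label{S:app}

\subsection{Proof of Lemma \ref{l:ineq}}

\subsubsection{}
For $n=3$, the condition $\epsilon(\lambda)=0$ forces $\lambda=0$. For $n=4$, it means that $\lambda=(m,-m)$ is a coweight of $SL(V')$, and then $\delta(\lambda)=6m-2m\geq4$.

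\subsubsection{}
Let $n=5$. Write $x_1\geq\dots\geq x_4$ for the weights of $\lambda$ on $V\otimes(\det V)^{-1}$, and $y_1\geq\dots\geq y_5$ for its weights on $V'$. Put
\[
\phi(y)=\sum_i|x_i+y|,\qquad A=3(x_1-x_4)+(x_2-x_3),\qquad B=4(y_1-y_5)+2(y_2-y_4).
\]
Then $\langle2\rho,\lambda\rangle=A+B$, and so
\[
2\delta(\lambda)=\sum_{j<l}\phi(y_j+y_l)-2A-2B .
\]
The triangle inequality gives
\[
\phi(y_1+y_2)+\phi(y_4+y_5)\geq4(y_1+y_2-y_4-y_5),\qquad \phi(y_1+y_3)+\phi(y_3+y_5)\geq4(y_1-y_5).
\]
The right-hand sides add up to $2B$. Hence
\begin{equation}\label{eq:six}
2\delta(\lambda)\geq\sum_{jl\in\{14,15,23,24,25,34\}}\bigl(\phi(y_j+y_l)-A/3\bigr).
\end{equation}
Every term is non-negative, because $\phi(y)\geq(x_1-x_4)+(x_2-x_3)\geq A/3$. In particular $\delta(\lambda)\geq0$. Note also that if the six sums $y_j+y_l$ in \eqref{eq:six} are equal, then all the $y_j$ are equal.

\subsubsection{}
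If $\epsilon(\lambda)=0$, then all $x_i$ vanish and $\phi(y)=4|y|$. Since $\lambda\neq0$, one of the six sums is non-zero. So $\delta(\lambda)\geq2$, which proves (1), and (2) in this case.

If $\epsilon(\lambda)\geq2$, then (2) follows from $\delta(\lambda)\geq0$.

Finally, let $\epsilon(\lambda)=1$. Three of the $x_i$ share a value $x$, and the fourth is $x\pm1$. So $A=3$, and $\phi(y)\geq1$ with equality only for $y=-x$. If $\delta(\lambda)$ were zero, \eqref{eq:six} would force the six sums to be equal. Then $B=0$, and $2\delta(\lambda)\geq10-6$, a contradiction. Hence $\delta(\lambda)>0$, which proves (2). \qed

\end{document}
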